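# The Capacity of Compound Channels with Arbitrary Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compound channel is a class of memoryless channels for which a single code must be reliable. On finite alphabets its capacity is the max–min mutual information. Kesten showed in 1961 that this formula can fail when the output alphabet is infinite.

We determine the capacity of every compound memoryless channel. The input set is arbitrary, and the outputs may lie in any measurable space or be quantum states on a separable Hilbert space. The information of the worst channel is replaced by the information that one channel use carries after $k$ training samples, under the least favourable prior, as $k\to\infty$. For finite input sets we prove the strong converse. We also obtain single-letter formulas for dominated convex classes, for classes of bounded output entropy, and for classes invariant under relabeling of a countable output alphabet.

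## 1. Introduction and Motivation

Codes usually have to be designed with only partial knowledge of the channel. In the basic model of this situation, we are given a class $\mathcal W$ of memoryless channels. One member is in force, neither terminal knows which, and one code must have small error probability for all of them.

For finite alphabets, Blackwell, Breiman and Thomasian (1959) and Wolfowitz (1960) showed that the capacity is

$$\sup_P\ \inf_{W\in\mathcal W} I(P,W), \tag{1}$$

and Wolfowitz proved the strong converse. Bjelaković and Boche (2009) extended both statements to finite-dimensional quantum outputs; see also Hayashi (2009). In these settings the class is small enough that not knowing the channel costs the receiver nothing.

Infinite alphabets allow much richer classes. Kesten (1961) showed that (1) can fail even for a finite input set. This "semicontinuous" case was studied further by Yoshihara (1965) and Ahlswede (1967). Later work recovers (1) under additional hypotheses. Root and Varaiya (1968) treat Gaussian classes, and Frey, Bjelaković and Stańczak (2020) treat classes with suitable finite approximations. Cacioppo, Nötzel and Rosati (2021) treat quantum outputs with bounded energy and a growth condition on an effective dimension. Loyka and Charalambous (2016) consider arbitrary classes, but tell the receiver which channel is in force. To our knowledge, neither the capacity nor a strong converse was known for a general class with an uninformed receiver.

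A small example shows what goes wrong.

**Example 1 (Hidden labels).** For each $m$ and each $m$-element set $E\subset\{1,\dots,2m\}$, consider the channel whose output is uniform on $E$ under input 0, and uniform on $\{1,\dots,2m\}\setminus E$ under input 1. All these channels are noiseless, so (1) equals $\ln 2$.

Now fix a code of length $n$, take $m\gg n^2$, and draw $E$ at random. Whatever the codeword, the $n$ outputs are distinct with probability at least $1-n^2/m$. Given this, they form a uniformly random sequence of distinct letters. The outputs are thus nearly independent of the message, and the capacity is $0$. Yet for each fixed $m$ the class is finite and has capacity $\ln2$. ∎

What matters is how much of the channel can be learned from a number of samples fixed in advance for the whole class. Our main result, Theorem 8, makes this exact: *the capacity of any class is the largest information that one channel use can be guaranteed to carry after long training.* The general formula contains a limit over the training length, so it is not single-letter. Example 1 with large fixed $m$ shows that no fixed training length would do. We evaluate the limit in several broad cases, including cases where (1) fails.

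Section 2 sets up the problem and Section 3 lists the prior results we use. Section 4 states the main theorem and introduces a dual form of the formula, on which the proofs rest. Section 5 gives the single-letter consequences. Sections 6 and 7 prove the converse and direct parts. Appendices A and B establish the dual form, and Appendix C treats bounded entropy.

## 2. Formulation of the Problem

### 2.1 Notation

Logarithms are natural, and $h$ is the binary entropy function. The input set $\mathcal X$ is arbitrary. We treat two kinds of output together.

- **Classical.** The output lies in a measurable space $\mathcal Y$. A *state* is a probability measure, and an *observable* is a bounded measurable real function.
- **Quantum.** The output is described by a separable Hilbert space. A state is a density operator, and an observable is a bounded self-adjoint operator.

We write $\rho(b)$ for the expectation of $b$ in the state $\rho$. An expression such as $\mathbf 1\{b\ge t\}$ denotes an indicator function or a spectral projection.

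A *channel* $W$ assigns a state $W_a$ to each $a\in\mathcal X$. For $x\in\mathcal X^n$ put $W_x=W_{x_1}\otimes\dots\otimes W_{x_n}$. A nonempty class $\mathcal W$ is *dominated* if it is quantum, or if all its states have densities with respect to one $\sigma$-finite measure $\mu$. Every class on a countable $\mathcal Y$ is dominated.

An input distribution $P$ always has finite support, denoted by $A$. We put $\bar W=\sum_aP(a)W_a$ and $I(P,W)=\sum_aP(a)D(W_a\|\bar W)$.

More generally, let $X$ be finite-valued with law $p$, and let a system $E$ be in state $\rho_x$ when $X=x$. With $\bar\rho=\sum_xp(x)\rho_x$, we put $I(X;E)=\sum_xp(x)D(\rho_x\|\bar\rho)$ and $H(X|E)=H(X)-I(X;E)$.

### 2.2 Codes and Capacity

**Definition 2.** An $(n,M)$ *code* consists of codewords $x(1),\dots,x(M)\in\mathcal X^n$ and observables $\Phi_m\ge0$ on $n$ outputs with $\sum_m\Phi_m\le1$. Its *error* is

$$\sup_{W\in\mathcal W}\ \max_m\ \big[1-W_{x(m)}(\Phi_m)\big].$$

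The *capacity* $C(\mathcal W)$ is the supremum of the rates $R$ for which there are $(n,M_n)$ codes with $M_n\ge e^{nR}$ for all large $n$ and error tending to $0$.

The terminals share no randomness. A classical decoder can be made deterministic by passing to $\mathbf 1\{\Phi_m>1/2\}$, which at most doubles the error.

### 2.3 Information After Training

A *prior* $\pi$ is a finitely supported distribution on $\mathcal W$. Draw $W$ from $\pi$, and independently draw $X_1,X_2,\dots$ i.i.d. from $P$. Let $B_i$ be the output of $W$ on input $X_i$. Put

$$J_k(P,\pi)=I(X_{k+1};X^kB^{k+1}),\qquad I_n(P,\pi)=I(X^n;B^n).$$

Thus $J_k$ is the information carried by one channel use for a receiver that holds $k$ input–output pairs.

**Claim 3.** $J_k(P,\pi)$ is nondecreasing in $k$, and for $0\le k<n$,

$$(n-k)\,J_k(P,\pi)\le I_n(P,\pi)\le n\,J_{n-1}(P,\pi).$$

*Proof.* The pairs $(X_i,B_i)$ are exchangeable, so monotonicity follows by discarding a pair. By the chain rule, $I_n=\sum_{i=1}^nI(X_i;X^{i-1}B^n)$. Discarding the later outputs shows that the $i$th term is at least $J_{i-1}$. Revealing the later inputs shows that it is at most $J_{n-1}$. ∎

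**Definition 4.** For a dominated class, the *trained information* is

$$J(P)=\lim_{k\to\infty}\ \inf_\pi\ J_k(P,\pi)=\lim_{n\to\infty}\frac1n\inf_\pi I_n(P,\pi), \tag{2}$$

where the limits agree by Claim 3. For a classical class that is not dominated, it is

$$J(P)=\sup_{k}\ \sup_{\Lambda}\ \inf_\pi\ I\big(X_{k+1};X^k,\Lambda(B^{k+1})\big), \tag{3}$$

where $\Lambda$ ranges over finite-valued measurable functions on $\mathcal Y^{k+1}$.

The appendices show that (2) and (3) agree on dominated classical classes.

For a fixed prior, revealing $W$ changes $I_n$ by at most $H(\pi)$. Hence $\lim_kJ_k(P,\pi)=\mathbb E_\pi I(P,W)$. Exchanging the limit and the infimum in (2) therefore gives $\inf_WI(P,W)$, the quantity in (1). In particular,

$$\inf_\pi J_0(P,\pi)\le J(P)\le\inf_WI(P,W)\qquad\text{for dominated classes.} \tag{4}$$

## 3. Background

We use the chain rule for finite-valued variables, data processing, Fano's inequality, and the convexity of $I(P,W)$ in $W$. For finite-valued $F$ we have $H(X|E)\le H(F)+H(X|FE)$. The logarithm is operator monotone and operator concave. For every state $\tau$, and every observable $G$ bounded below by a positive constant,

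$$\sum_xp(x)D(\rho_x\|\tau)\ge I(X;E),\qquad \rho(\ln G)\le D(\rho\|\tau)+\ln\tau(G). \tag{5}$$

These facts hold in both of our settings; see Ohya and Petz (1993). We also need three theorems.

**Proposition 5** (Blackwell, Breiman and Thomasian, 1959; Wolfowitz, 1960). Every class of classical channels with common finite input and output alphabets has capacity (1).

**Proposition 6** (Hayashi and Nagaoka, 2003, Lemma 2). If $0\le T\le1$, $U\ge0$ and $T+U$ is invertible, then

$$1-(T+U)^{-1/2}\,T\,(T+U)^{-1/2}\le2(1-T)+4U.$$

**Proposition 7** (Fan, 1953). Let $\mathcal G$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal S$ be a convex set. Let $F:\mathcal G\times\mathcal S\to\mathbb R$ be concave and upper semicontinuous in its first argument and convex in its second. Then $\max_{\mathcal G}\inf_{\mathcal S}F=\inf_{\mathcal S}\max_{\mathcal G}F$.

## 4. Characterization of the Capacity

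**Theorem 8.** For every class $\mathcal W$, classical or quantum,

$$C(\mathcal W)=\sup_PJ(P).$$

The capacity is unchanged if the error is averaged over messages. If $\mathcal X$ is finite, the strong converse holds: the error of any $(n,M_n)$ codes with $\liminf_n\frac1n\ln M_n>C(\mathcal W)$ tends to $1$.

The strong converse refers to the maximal error of Definition 2. For average error it already fails on finite alphabets (Ahlswede, 1967).

### 4.1 Scores

The formula for $J$ describes the strategy of an adversary who chooses the channel. We now give a dual description in terms of the receiver's strategy.

**Definition 9.** A *score* of length $n$ for $P$ is a family $\omega=(\omega_x)_{x\in A^n}$ of observables on $n$ outputs, bounded below by a positive constant, with $\sum_xP^n(x)\omega_x\le1$. Put

$$v(\omega,W)=\sum_xP^n(x)\,W_x(\ln\omega_x),\qquad K_n(P)=\sup_\omega\inf_{W\in\mathcal W}v(\omega,W).$$

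The constant score gives $K_n\ge0$, and $\omega_x\le1/P^n(x)$ gives $K_n\le nH(P)$. A tensor product of scores is a score, and the values add. So $K_n$ is superadditive, and

$$K(P):=\lim_n\frac{K_n(P)}n=\sup_n\frac{K_n(P)}n. \tag{6}$$

**Theorem 10.** $K(P)=J(P)$ for every class and every $P$.

This is proved in Appendices A and B. Scores come from the Donsker–Varadhan formula, whose operator form describes the measured relative entropy (Berta, Fawzi and Tomamichel, 2017). The use of minimax with measured relative entropy follows Brandão, Harrow, Lee and Peres (2020).

### 4.2 Tests

**Definition 11.** An *$(n,r)$-test* for $P$ is a family of observables $0\le T_x\le1$, $x\in A^n$, with $\sum_xP^n(x)T_x\le e^{-r}$. Its *power* is $\inf_W\sum_xP^n(x)W_x(T_x)$.

These are the tests of the meta-converse (Polyanskiy, Poor and Verdú, 2010; Matthews, 2012). The next two lemmas pass from scores to tests and back.

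**Lemma 12.** If $0<R<K(P)$, or if $R=0$, there are $(n,nR)$-tests with power tending to $1$.

*Proof.* For $R=0$ take $T_x=1$. Otherwise choose a score $\omega$ of some length $\ell$ with $\inf_Wv(\omega,W)>\ell R$. Let $\Omega$ be the product of $\lfloor n/\ell\rfloor$ copies of $\omega$, acting as the identity on the remaining positions. Put $T_x=\mathbf 1\{\Omega_x\ge e^{nR}\}$. Since $T_x\le e^{-nR}\Omega_x$, this is an $(n,nR)$-test.

Under $W$, with $X\sim P^n$, the outcome of measuring $\ln\Omega_X$ is a sum of $\lfloor n/\ell\rfloor$ i.i.d. variables with mean $v(\omega,W)$. They are bounded by $\max_x\|\ln\omega_x\|$, which does not depend on $W$. Chebyshev's inequality finishes the proof. ∎

**Lemma 13 (Merging tests).** Let $0=r_0\le r_1\le\dots\le r_N$ and $0\le T_j\le1$. Put $G=1+\sum_{j=1}^Ne^{r_j}T_j$. For every state $\rho$,

$$\rho(\ln G)\ge\sum_{j=1}^N(r_j-r_{j-1})\,\rho(T_j)-3-2\ln(1+r_N).$$

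*Proof.* Let $\eta=(1+r_N)^{-2}$ and $\Pi_j=\mathbf 1\{G\ge\eta e^{r_j}\}$. As functions of $G\ge1$,

$$\ln G+\ln(1/\eta)\ge\sum_j(r_j-r_{j-1})\Pi_j.$$

Since $e^{r_j}T_j\le G$, we have $(1-\Pi_j)T_j(1-\Pi_j)\le\eta$. The triangle inequality for the seminorm $b\mapsto\rho(b^*T_jb)^{1/2}$ then gives

$$\rho(T_j)^{1/2}\le\rho(\Pi_j)^{1/2}+\eta^{1/2}.$$

Hence $\rho(\Pi_j)\ge\rho(T_j)-3\sqrt\eta$. Substitute this above and use $r_N\sqrt\eta\le1$. ∎

The $T_j$ need not commute, and the loss does not depend on the dimension.

### 4.3 Concatenation

Write $\mathcal W|_A$ for the class with inputs restricted to $A$.

**Lemma 14.** Suppose we have $L$ codes, each of type $(n,M)$ and with letters in a finite set $A$. Suppose that, for every $W\in\mathcal W$, the error probability averaged over the messages and the $L$ codes is at most $\varepsilon$. Then

$$C(\mathcal W|_A)\ge\frac{(1-\varepsilon)\ln M-\ln2}{n}.$$

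*Proof.* Use the $L$ codes one after another and record the decisions, with $0$ standing for no decision. This turns each $W$ into a classical memoryless channel from $\{1,\dots,M\}^L$ to $\{0,\dots,M\}^L$, each use of which takes $nL$ uses of $W$. With uniform input, Fano's inequality bounds its mutual information below by $L[(1-\varepsilon)\ln M-\ln2]$. Apply Proposition 5 to this class. ∎

## 5. Examples

### 5.1 Classes That Obey the Max–Min Formula

**Corollary 15.** If a dominated class is a finite union of convex classes, its capacity is (1).

*Proof.* For a convex class, $J_0(P,\pi)$ is the information of a member of the class, so the two bounds in (4) coincide.

For unions, note that the average of $t$ scores is a score. By operator monotonicity, its value is at least the value of any one of them minus $\ln t$. So $K(P)$ for a finite union is the minimum of $K(P)$ over the parts. ∎

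The next result needs neither convexity nor compactness. Here $S$ is the von Neumann or Shannon entropy.

**Theorem 16.** Let the outputs be quantum, or classical on a countable alphabet. If $\sup_{W\in\mathcal W}S(W_a)<\infty$ for each $a\in\mathcal X$, the capacity is (1).

The proof is in Appendix C. Bounded output energy, for a Hamiltonian with finite partition function, implies bounded entropy. Theorem 16 therefore removes the effective dimension hypothesis from the coding theorem of Cacioppo, Nötzel and Rosati (2021). It also covers classes obeying no common energy bound, such as arbitrary classes of pure-state channels.

### 5.2 Classes with Unknown Output Labels

Let $\mathcal Y=\mathbb N$, and fix $P$ and $\theta\in(0,1)$. Call a letter $y$ *heavy* for $W$ if $\bar W(y)>\theta$, and *light* otherwise. Let $W^\theta$ be $W$ followed by merging all light letters into one erasure symbol.

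**Theorem 17.** For every class on $\mathbb N$,

$$J(P)\ge\lim_{\theta\downarrow0}\ \inf_{W\in\mathcal W}I(P,W^\theta).$$

Equality holds if $\mathcal W$ is invariant under all permutations of the output alphabet.

The light letters behave like the dust in Kingman's (1978) representation of exchangeable partitions. The limit exists because decreasing $\theta$ refines the output.

*Proof.* Let $U_i$ denote $B_i$ after the merging.

**Lower bound.** Fix a prior. Let $F$ record two things:

- the positions at which the heavy letters of the channel in force first occur;
- the joint type of $(X^n,U^n)$, with each heavy letter named by its order of appearance.

There are at most $1/\theta$ heavy letters. So $F$ takes at most $(n+1)^c$ values, where $c$ depends only on $\theta$ and $|A|$.

Given $B^n$ and $F$, the sequence $X^n$ lies in a known conditional type class. Its size is at most $e^{n\hat H}$, where $\hat H$ is the empirical conditional entropy of $X$ given $U$. By concavity, $\mathbb E[\hat H\mid W]\le H(P)-I(P,W^\theta)$. Hence

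$$I_n(P,\pi)\ge n\inf_WI(P,W^\theta)-c\ln(n+1),$$

and (2) gives the bound.

**Upper bound.** Fix $k$ and $W$, and take $\theta$ with $\varepsilon:=(k+1)^2\theta\le1/2$. Choose a finite set $Q$ of at least $k+1$ light letters that carries all but $\theta$ of the light mass of $\bar W$. Let $\pi$ be the law of $W$ relabeled by a uniformly random permutation of $Q$. The pairs $(X_i,U_i)$ remain i.i.d., with transition law $W^\theta$.

Let $\mathcal E$ be the event that the light letters among $B^{k+1}$ are distinct and lie in $Q$. Its complement has probability at most $(k+1)\theta+\binom{k+1}2\theta\le\varepsilon$. Given $\mathcal E$, $U^{k+1}$ and $X^{k+1}$, these light letters form a uniformly random sequence of distinct elements of $Q$. Therefore

$$\begin{aligned}H(X_{k+1}|X^kB^{k+1})&\ge\Pr(\mathcal E)\,H(X_{k+1}|X^kU^{k+1},\mathcal E)\\&\ge H(X_{k+1}|X^kU^{k+1})-h(\varepsilon)-\varepsilon\ln|A|.\end{aligned}$$

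That is, $J_k(P,\pi)\le I(P,W^\theta)+h(\varepsilon)+\varepsilon\ln|A|$. Take the infimum over $W$, let $\theta\to0$, and then let $k\to\infty$. ∎

**Example 18 (Both bounds in (4) can be strict).** Fix $\alpha\in(0,1)$. Take all binary-input channels on $\mathbb N$ for which $W_0$ and $W_1$ have disjoint supports and each has an atom of mass at least $\alpha$. All are noiseless, so (1) equals $\ln2$. Averaging a channel with its input-swapped version gives $\inf_\pi J_0=0$.

Let $P$ have full support and let $\theta<\alpha\min_aP(a)$. Both atoms are then heavy, so $W^\theta$ can be degraded to the erasure channel with erasure probability $1-\alpha$. It equals that channel if the atoms have mass $\alpha$ and the remaining mass is spread thinly. Hence $J(P)=\alpha H(P)$, and the capacity is $\alpha\ln2$. ∎

### 5.3 A Class That Is Not Dominated

**Example 19 (The function $\Lambda$ in (3) is needed).** Let $W_1$ be Lebesgue measure on $[0,1]$, and let $W_0$ be any finitely supported distribution. This class is convex, and $J_k(P,\pi)=H(P)$ for every prior.

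Now let $W_0$ be the empirical distribution of $m$ independent uniform points. On average over these points, the output of any length-$n$ codeword is within $n^2/m$ of Lebesgue measure on $[0,1]^n$ in total variation. So the capacity is $0$. ∎

## 6. Necessity Part of Theorem 8

Put $K^*=\sup_PK(P)$, which equals $\sup_PJ(P)$ by Theorem 10. The idea is that a code of rate above $K^*$ with any fixed success probability could be merged with the test of Lemma 12. The result would be a score that is better than (6) allows.

### 6.1 Finite Input Sets

Suppose that for infinitely many $n$ there is an $(n,M_n)$ code with $M_n\ge e^{nR}$ and error at most $1-\delta$, where $R,\delta>0$. We show that $R\le K^*$.

Fix $0<R'<R$ and $\gamma>0$. There are polynomially many types, so for large $n$ we can keep $M=\lceil e^{nR'}\rceil$ codewords of a common type $P_n$. Pass to a subsequence along which $P_n\to P_\infty$. With $u$ uniform on $\mathcal X$, put

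$$P=\frac{P_\infty+\gamma u}{1+\gamma},\qquad N=\lceil(1+2\gamma)n\rceil.$$

**From the code to a test.** For an injection $s:\{1,\dots,n\}\to\{1,\dots,N\}$ and $x\in\mathcal X^N$, write $x_s=(x_{s(1)},\dots,x_{s(n)})$. Let $\Phi_m^s$ be $\Phi_m$ acting on the outputs $s(1),\dots,s(n)$. Let $g(x)$ count the pairs $(s,m)$ with $x_s=x(m)$. Define

$$T_x=\frac1{g(x)}\sum_{(s,m):\,x_s=x(m)}\Phi_m^s$$

if $g(x)>0$, and $T_x=0$ otherwise. Then $0\le T_x\le1$, and $W_x(T_x)\ge\delta$ whenever $g(x)>0$.

We have $g(x)>0$ exactly when $x$ contains each letter $a$ at least $nP_n(a)$ times. Since $(1+2\gamma)P(a)>P_\infty(a)$, this event has $P^N$-probability tending to $1$.

In $\sum_xP^N(x)T_x$, the coefficient of $\Phi^s_m$ is

$$c=\sum_{x:\,x_s=x(m)}\frac{P^N(x)}{g(x)}.$$

It does not depend on $(s,m)$, because $P^N$ and $g$ are permutation invariant and all codewords have the same type. These coefficients sum to $P^N(g>0)\le1$. Since $\sum_m\Phi_m^s\le1$ for each $s$, we obtain $\sum_xP^N(x)T_x\le1/M$. So $T$ is an $(N,nR')$-test with power at least $\delta-o(1)$.

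**Merging.** Put $\kappa=R'/(1+2\gamma)$, and suppose that $\kappa>K(P)$. Take $0\le R_1<K(P)$, or $R_1=0$ if $K(P)=0$. Lemma 12 gives an $(N,NR_1)$-test $T'$ with power $1-o(1)$. Put $r_1=NR_1$ and $r_2=nR'$, so that $r_1\le r_2$ for large $n$. Then

$$\omega_x=\tfrac13\big(1+e^{r_1}T'_x+e^{r_2}T_x\big)$$

is a score. By (6) and Lemma 13,

$$NK(P)\ge\inf_Wv(\omega,W)\ge r_1(1-o(1))+(r_2-r_1)(\delta-o(1))-O(\ln n).$$

Dividing by $N$ gives $K(P)\ge R_1+\delta(\kappa-R_1)$. Letting $R_1\to K(P)$ contradicts $\kappa>K(P)$.

Thus $R'/(1+2\gamma)\le K^*$. Letting $\gamma\to0$ and $R'\to R$ gives $R\le K^*$. This proves that the error tends to $1$ at every rate above $K^*$, and in particular that $C(\mathcal W)\le K^*$.

### 6.2 Arbitrary Input Sets

Take an $(n,M)$ code whose average error is at most $\varepsilon$ for every $W$. It uses a finite set $A$ of letters. By Lemma 14 with $L=1$ and by Section 6.1,

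$$\frac{(1-\varepsilon)\ln M-\ln2}n\le C(\mathcal W|_A)\le K^*.$$

So no rate above $K^*$ is achievable, even under the average error criterion. ∎

## 7. Sufficiency Part of Theorem 8

Fix $P$, rates $0<R<R'<K(P)$, and $\varepsilon\in(0,1/8)$. For large $n$, Lemma 12 gives an $(n,nR')$-test $T$ with power at least $1-\varepsilon$.

Draw $M=\lceil e^{nR}\rceil$ codewords independently from $P^n$. Put

$$\Sigma=\varepsilon\cdot1+\sum_mT_{x(m)},\qquad\Phi_m=\Sigma^{-1/2}\,T_{x(m)}\,\Sigma^{-1/2}.$$

This decoder does not depend on the channel. By Proposition 6,

$$1-\Phi_m\le2\,(1-T_{x(m)})+4\varepsilon+4\sum_{m'\ne m}T_{x(m')}.$$

For $m'\neq m$, the codeword $x(m')$ is independent of $x(m)$, and $\mathbb E\,T_{x(m')}\le e^{-nR'}$. Hence, for every $W$, the expected error probability is at most

$$6\varepsilon+4Me^{-nR'}\le7\varepsilon$$

once $n$ is large.

It remains to remove the randomness for all channels at once. There are only finitely many possible codebooks. Choose a finite list of them, with repetitions, whose empirical distribution is within $\varepsilon$ of the law of the random codebook in total variation. For every $W$, the error probability averaged over this list and the messages is at most $8\varepsilon$. Lemma 14 gives

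$$C(\mathcal W)\ge(1-8\varepsilon)R-\frac{\ln2}n.$$

Let $n\to\infty$, $\varepsilon\to0$ and $R\to K(P)$. This shows $C(\mathcal W)\ge K^*$, and together with Section 6 it proves Theorem 8. ∎

## Appendix A. Theorem 10 for Dominated Classes

Put $N=\lceil\ln2+n\ln(1/\min_{a\in A}P(a))\rceil$. We prove that

$$\inf_\pi I_n(P,\pi)-6-3\ln(N+1)\le K_n(P)\le\inf_\pi I_n(P,\pi). \tag{7}$$

Since $N=O(n)$, the theorem then follows from (2). For a prior $\pi$, write $\rho_x=\sum_W\pi(W)W_x$ and $\bar\rho=\sum_xP^n(x)\rho_x$.

### A.1 The Upper Bound

For any score $\omega$, (5) and Jensen's inequality give

$$\inf_Wv(\omega,W)\le\sum_xP^n(x)\rho_x(\ln\omega_x)\le I_n(P,\pi)+\ln\bar\rho\Big(\sum_xP^n(x)\omega_x\Big)\le I_n(P,\pi). \tag{8}$$

### A.2 An Observable That Nearly Attains the Relative Entropy

In finite dimension, the pinching argument of Hiai and Petz (1991) would serve here. We need a bound that does not involve the dimension. The tests in the proof are those of Li (2014).

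**Lemma 20.** Let $N\ge1$ be an integer, and let $\rho\le e^N\tau$ be states. There is an observable $G$ with $1\le G\le(N+1)e^N$ such that

$$\tau(G)\le N+1,\qquad\rho(\ln G)\ge D(\rho\|\tau)-5-2\ln(N+1).$$

*Proof.* In the classical case take $G=\max(1,d\rho/d\tau)$.

In the quantum case write $\rho=\sum_i\lambda_i|e_i\rangle\langle e_i|$ and $\tau=\sum_l\mu_l|f_l\rangle\langle f_l|$, with all $\lambda_i,\mu_l>0$. Each $e_i$ lies in the closed span of the $f_l$. Give the pair $(i,l)$ probability $\lambda_i|\langle e_i,f_l\rangle|^2$, and put $Z=\ln(\lambda_i/\mu_l)$. Then $D(\rho\|\tau)=\mathbb EZ$ (Nussbaum and Szkoła, 2009; Androulakis and John, 2023, in infinite dimension).

Evaluate the inequality $\lambda_i|e_i\rangle\langle e_i|\le e^N\tau$ on the vectors $\sum_{l\le t}\mu_l^{-1}\langle f_l,e_i\rangle f_l$, and let $t$ grow. This gives $\lambda_i\sum_l|\langle e_i,f_l\rangle|^2/\mu_l\le e^N$. Hence $\mathbb Ee^Z\le e^N$.

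Fix $j\in\{1,\dots,N\}$, and let $Q_i=\mathbf 1\{\tau\le\lambda_ie^{-j}\}$. Let $T_j$ project onto the closed span of the vectors $Q_ie_i$. Then $\|T_je_i\|\ge\|Q_ie_i\|$, so

$$\rho(T_j)\ge\sum_i\lambda_i\|Q_ie_i\|^2=\Pr(Z\ge j).$$

To bound $\tau(T_j)$, take finitely many of the vectors $Q_ie_i$ and apply Gram–Schmidt in order of increasing $\lambda_i$. The ranges of the $Q_i$ increase in this order. So the unit vector $\xi_i$ produced at step $i$, if any, lies in the range of $Q_i$ and satisfies $\langle\xi_i,\tau\xi_i\rangle\le\lambda_ie^{-j}$. Summing and passing to the limit gives $\tau(T_j)\le e^{-j}$.

Put $G=1+\sum_{j=1}^Ne^jT_j$. It satisfies the stated bounds on $G$ and $\tau(G)$. For real $z$,

$$\sum_{j=1}^N\mathbf 1\{z\ge j\}\ge\min(z,N)-1\ge z-e^{z-N}-1.$$

Thus $\sum_j\rho(T_j)\ge D(\rho\|\tau)-2$. Apply Lemma 13 with $r_j=j$. ∎

### A.3 The Lower Bound

Let $\mathcal G$ be the set of families $(G_x)_{x\in A^n}$ with $1\le G_x\le(N+1)e^N$. The $G_x$ are operators, or elements of $L^\infty(\mu^n)$ viewed as multiplication operators. This set is convex and weak\* compact.

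Let $\sigma$ range over states on $n$ outputs, absolutely continuous with respect to $\mu^n$ in the classical case. Define

$$F(G;\pi,\sigma)=\sum_xP^n(x)\Big[\rho_x(\ln G_x)-\frac{\sigma(G_x)}{N+1}\Big].$$

This function is affine in $(\pi,\sigma)$ and concave in $G$. By polynomial approximation of the logarithm, it is continuous on $\mathcal G$ in the strong operator topology. Its superlevel sets are therefore bounded, convex and strongly closed, hence weak\* closed. So Proposition 7 applies.

Given $(\pi,\sigma)$, put $\tau=(\bar\rho+\sigma)/2$. Then $P^n(x)\rho_x\le\bar\rho\le2\tau$, so $\rho_x\le e^N\tau$. Choose each $G_x$ by Lemma 20. Using $\sigma\le2\tau$ and (5), we get

$$F(G;\pi,\sigma)\ge I_n(P,\pi)-7-2\ln(N+1).$$

By Proposition 7, a single $G\in\mathcal G$ satisfies

$$F(G;\pi,\sigma)\ge\inf_{\pi'}I_n(P,\pi')-7-2\ln(N+1)\quad\text{for all }(\pi,\sigma).$$

Let $g=\|\sum_xP^n(x)G_x\|$ and $\omega=G/g$. This is a score, after modification on a null set in the classical case. Take $\pi$ to be a point mass at $W$, and take the supremum of $\sigma(\sum_xP^n(x)G_x)$ over $\sigma$, which is $g$. We obtain

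$$v(\omega,W)\ge\inf_{\pi}I_n(P,\pi)-7-2\ln(N+1)+\frac g{N+1}-\ln g.$$

Since $t-\ln t\ge1$ for $t=g/(N+1)$, this proves (7). ∎

## Appendix B. Theorem 10 for Arbitrary Classical Classes

Let $J(P)$ be given by (3). We do not use domination, or its failure.

**$K(P)\ge J(P)$.** Fix $k$, $\Lambda$ and $\eta\in(0,1)$. Put $U=(X^k,\Lambda(B^{k+1}))$, which takes finitely many values. The conditional distributions $q(a|u)\ge\eta P(a)$ form a compact convex set. On it consider

$$f(q,\pi)=\mathbb E_\pi\ln\frac{q(X_{k+1}|U)}{P(X_{k+1})}.$$

Mixing the posterior under $\pi$ with $P$ shows that $\max_qf(q,\pi)\ge I(X_{k+1};U)+\ln(1-\eta)$. By Proposition 7, a single $q$ satisfies

$$f(q,W)\ge\inf_\pi I(X_{k+1};U)+\ln(1-\eta)\quad\text{for all }W.$$

The family

$$\omega_x(y)=\prod_{i=k+1}^n\frac{q\big(x_i\mid x^k,\Lambda(y^k,y_i)\big)}{P(x_i)}$$

is a score with $v(\omega,W)=(n-k)f(q,W)$. Let $n\to\infty$ and $\eta\to0$, and take the supremum over $k$ and $\Lambda$.

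**$K(P)\le J(P)$.** Take a score of length $n$. Rounding each $\ln\omega_x$ down to a multiple of $\eta$ gives a finite-valued score, and lowers the value by at most $\eta$. So we may assume that $\omega$ is finite-valued.

Let $\Lambda(y)$ list the values of all the $\omega_x$ at all permutations of $y\in\mathcal Y^n$. The score depends on the outputs only through $\Lambda=\Lambda(B^n)$, so (8) applies with $\Lambda$ in place of $B^n$. For every prior,

$$\inf_Wv(\omega,W)\le I(X^n;\Lambda)\le\sum_{i=1}^nI\big(X_i;(X_j)_{j\ne i},\Lambda\big)=n\,I(X_n;X^{n-1},\Lambda).$$

The equality holds because permuting the pairs $(X_i,B_i)$ preserves their law and only permutes the entries of $\Lambda$. Taking the infimum over $\pi$ gives $K_n(P)\le nJ(P)$. ∎

## Appendix C. Classes of Bounded Entropy

We prove Theorem 16. Distributions on a countable alphabet are diagonal density operators, so it is enough to treat the quantum case. By (4) and Theorem 8, it suffices to show that $J(P)\ge\inf_WI(P,W)$.

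### C.1 Bounded Rank

Suppose first that, for each $W$, the states $W_a$, $a\in A$, are supported in a $d$-dimensional subspace, which may depend on $W$. We claim that for every prior,

$$I_n(P,\pi)\ge n\inf_WI(P,W)-|A|d^2\ln(n+1). \tag{9}$$

The argument uses Schur–Weyl duality and a universal symmetric state, as in Hayashi (2009).

**Moving to a common subspace.** The subspaces of the channels in the support of $\pi$ lie in one finite-dimensional space $\mathcal H_0$. Fix a $d$-dimensional subspace $E\subset\mathcal H_0$. Schur–Weyl duality gives

$$\mathcal H_0^{\otimes n}=\bigoplus_\lambda\mathcal U_\lambda\otimes\mathcal V_\lambda,\qquad E^{\otimes n}=\bigoplus_\lambda\mathcal U^E_\lambda\otimes\mathcal V_\lambda,\qquad\mathcal U^E_\lambda\subset\mathcal U_\lambda,$$

where unitaries $u^{\otimes n}$ act on the first factors.

Let $\Gamma$ measure $\lambda$ and replace the first factor by the maximally mixed state on $\mathcal U_\lambda^E$, or by any fixed state if that space is zero. The output of $\Gamma$ is unchanged when its input is conjugated by $u^{\otimes n}$. On states supported in $E^{\otimes n}$, Schur's lemma shows that $\Gamma$ is the Haar average of these conjugations over the unitary group of $E$.

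Each $W$ can be moved into $E$ by a unitary. Therefore $\Gamma(\rho_x)=\int V_x\,d\nu(V)$ for all $x$, where $\nu$ is a distribution on channels with outputs in $E$, each unitarily equivalent on $A$ to a member of $\mathcal W$. By data processing, it suffices to prove (9) for this mixture.

**The bound in dimension $d$.** Let $\zeta_m$ be the marginal on $E^{\otimes m}$ of the maximally mixed state on the symmetric subspace of $(E\otimes E)^{\otimes m}$. That subspace has dimension at most $(m+1)^{d^2}$. Purifying a state $\xi$ on $E$ shows that $\xi^{\otimes m}\le(m+1)^{d^2}\zeta_m$.

Grouping positions by input letter gives $V_x\le(n+1)^{|A|d^2}\zeta_x$, for a state $\zeta_x$ that does not depend on $V$. Hence

$$S\Big(\int V_x\,d\nu\Big)-\int S(V_x)\,d\nu\le\int D(V_x\|\zeta_x)\,d\nu\le|A|d^2\ln(n+1).$$

By concavity, $S(\int\bar V^{\otimes n}d\nu)\ge n\int S(\bar V)\,d\nu$. Averaging the previous display over $x\sim P^n$ and subtracting proves (9).

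### C.2 Bounded Entropy

Let $s>0$ bound $S(W_a)$ for all $W\in\mathcal W$ and $a\in A$. Fix $\eta\in(0,1/2)$. The eigenvalues of $W_a$ that are at most $e^{-s/\eta}$ have total mass at most $\eta$. So we can write

$$W_a=(1-\eta)W'_a+\eta W''_a,$$

where $W'_a$ and $W''_a$ are states and $W'_a$ has rank at most $e^{s/\eta}$. The channels $W'$ satisfy (9), with $d$ depending only on $s$, $\eta$ and $|A|$.

Generate each output using an independent flag that selects $W''$ with probability $\eta$. Revealing the $n$ flags increases the information by at most $nh(\eta)$. Given the flags, discard the flagged outputs and apply (9) to the others. This gives

$$I_n(P,\pi)\ge(1-\eta)\,n\inf_WI(P,W')-|A|d^2\ln(n+1)-nh(\eta).$$

By convexity, $I(P,W)\le(1-\eta)I(P,W')+\eta\ln|A|$. Therefore

$$J(P)\ge\inf_WI(P,W)-\eta\ln|A|-h(\eta),$$

and letting $\eta\to0$ completes the proof. ∎
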